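\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\Sph}{\mathbb S}
\newcommand{\TT}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\h}{\mathfrak h}
\newcommand{\tor}{\mathrm{tor}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mydef}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{Holomorphic bundles over open manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

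\begin{abstract}
This paper proves that every principal bundle with connected complex structure group over an open almost complex manifold is holomorphic for some complex structure in the given homotopy class. No bound on the homotopy dimension of the manifold is needed.

If the manifold is already complex, then the bundle becomes holomorphic after a deformation of the given structure through integrable ones, provided that its rational characteristic classes vanish or that the manifold is a Riemann domain over $\C^n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the existence of holomorphic structures on topological bundles over open manifolds. Over a Stein manifold there is no obstruction, by Grauert's theorem \cite{Grauert58}. Eliashberg \cite{Eliashberg90} showed that an almost complex structure on a manifold of dimension $2n\geq 6$ is homotopic to a Stein structure if the manifold has a Morse exhaustion with indices at most $n$. On such a manifold, every bundle is hence holomorphic for a suitable complex structure. Forstneri\v c and Slapar \cite{FoSl07} proved the corresponding \emph{soft Oka principle} for maps to arbitrary complex manifolds. These results are confined to homotopy dimension at most $n$, whereas an open $2n$-manifold can have homotopy dimension $2n-1$.

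Beyond the Stein range, even the existence of a complex structure was long unknown. Gromov, Landweber and Adachi treated dimensions four and six, see \cite{Gromov86,Landweber74,Adachi79}, and Samuelsen dimension eight, see the account in \cite{QiTa26}. Qian and Tang \cite{QiTa26} have recently proved that every almost complex structure on an open manifold is homotopic to an integrable one. Their theorem does not say which bundles are holomorphic for the resulting structure, and it does not deform a given complex structure. Both questions are taken up here.

\subsection*{Bundles over open almost complex manifolds}

A topological principal bundle over a complex manifold is called here \textbf{holomorphic} if it is isomorphic to the topological bundle underlying a holomorphic one. The first theorem settles the existence problem for bundles, up to homotopy of the almost complex structure, on all open manifolds.

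\begin{thm}\label{main}
Let $(M,J)$ be an open almost complex manifold, $G$ a connected complex Lie group and $P\to M$ a topological principal $G$-bundle. Then $J$ is homotopic to an integrable complex structure for which $P$ is holomorphic.
\end{thm}

The case $G=\{1\}$ is the theorem of Qian and Tang. Since $G$ may be a product, finitely many bundles can be treated at once. If $M$ has finite type, then a single complex structure makes all line bundles and all classes in $K^0(M)$ holomorphic, see Corollary \ref{cor_K}.

\subsection*{Deformations of a given complex structure}

Let $X$ be a complex manifold of dimension $n$. An immersion $f\colon M\to X$ of a $2n$-manifold induces a complex structure on $M$, making it a Riemann domain over $X$. A regular homotopy of $f$ deforms this structure through \emph{integrable} structures.

\begin{thm}\label{main2}
Let $f\colon M\to X$ be an immersion of an open $2n$-manifold in a complex $n$-manifold. Let $G$ be a connected complex Lie group and $P\to M$ a topological principal $G$-bundle. Assume that
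\begin{enumerate}
\item the rational characteristic classes of $P$ of positive degree vanish, or
\item $f$ is null-homotopic as a continuous map.
\end{enumerate}
Then $f$ is regularly homotopic to an immersion $f_1$ such that $P$ is holomorphic for the complex structure induced by $f_1$.
\end{thm}

The first case applies to the identity of any open complex manifold, and so a bundle with torsion characteristic classes always becomes holomorphic after a deformation. The second case applies to all bundles over all domains in $\C^n$. For instance, the generator of $\widetilde K^0(S^{2n-2})$ is represented by a holomorphic vector bundle over a Riemann domain $S^{2n-2}\times\R^2\to\C^n$. Without (1) or (2) the conclusion fails for every $n\geq 3$, see Example \ref{ex_torus}. Nothing is claimed in this paper about closed manifolds, or about the uniqueness of the holomorphic structures.

\subsection*{Methodology}

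By Haefliger's theory \cite{Haefliger71}, both theorems are lifting problems for a classifying space. These are handled with the scheme of \cite{QiTa26}. In a stable range, the lifting problem has a single obstruction, which is the Euler class of Klein and Williams \cite{KlWi07}. A comparison with flat structures then shows that this obstruction comes from a class $\omega$ with rational coefficients. The use of discrete subgroups and of the normaliser of a maximal torus in this step goes back to Milnor \cite{Milnor83}, and a related relative lifting problem was considered by Samuelsen, see \cite{QiTa26}. Grauert's theorem is what makes the scheme available for bundles.

It remains to prove that $\omega$ vanishes. For Theorem \ref{main}, the toric foliation of \cite{QiTa26} is enlarged and equipped with an equivariant bundle. This foliation cannot be used for Theorem \ref{main2}, where no changes of coordinates are allowed. It is replaced there by a space built from the multivalued gauge transformations $z\mapsto z^v$ with rational exponents $v$, see Proposition \ref{prop_log}.

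\subsection*{Outline of the paper}

Section \ref{sec_background} collects the required facts on Haefliger structures and on twisted cohomology. Section \ref{sec_obstruction} constructs the class $\omega$. Section \ref{sec_domains} proves Theorem \ref{main2} and gives the counterexample. Finally, Section \ref{sec_ac} proves Theorem \ref{main}.

\subsection*{Prerequisites and notation}

An \textbf{open} manifold is connected, non-compact and without boundary. In dimension $2n$ it has the homotopy type of a CW complex of dimension at most $2n-1$. For $n=1$ the bundle $P$ is hence trivial and $J$ is integrable. So $n\geq 2$ from now on, and
\[ d:=2n-2. \]
Spaces are replaced by CW approximations where necessary. A map $Y\to Z$ is regarded as a pair $(Z,Y)$ by means of its mapping cylinder. The Borel construction of an $R$-space $U$ is written $U_{hR}$.

Fix a maximal compact subgroup $K\subseteq G$, so that $BK\simeq BG$, and a maximal torus $T\subseteq K$, of rank $r$. The inclusion of $T$ extends to a holomorphic homomorphism from $T_\C\cong(\C^*)^r$ to $G$. The standard torus $(S^1)^k$ is written $T_k$. The torsion subgroup $R^\tor$ of a torus $R$ always carries the discrete topology.

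\section{Background}\label{sec_background}

This section reduces both theorems to lifting problems, and fixes the notation for cohomology with coefficients in local systems of spectra.

\subsection{Haefliger structures with a holomorphic bundle}

Two cases are treated in parallel.
\begin{enumerate}
\item[(A)] $X=\C^n$, and $\Gamma$ is the groupoid of germs of all local biholomorphisms of $X$. Set $B_0=BU$.
\item[(B)] $X$ is any connected complex $n$-manifold, and $\Gamma$ consists only of the germs of the identity of $X$. Set $B_0=X$.
\end{enumerate}

\begin{mydef}
The groupoid $\Gamma^G$ has object space $X$. An arrow with source $x$ is a pair $(\varphi,a)$, where $\varphi\in\Gamma$ has source $x$ and $a$ is a germ at $x$ of a holomorphic map to $G$. Arrows are composed as the transformations
\[ (z,g)\mapsto(\varphi(z),a(z)g) \]
of $X\times G$, and they carry the sheaf topology.

A \textbf{$\Gamma^G$-structure} on a space $Y$ is given by an open cover $(Y_\alpha)$, continuous maps $f_\alpha\colon Y_\alpha\to X$ and a continuous cocycle $(\varphi_{\alpha\beta},a_{\alpha\beta})\colon Y_\alpha\cap Y_\beta\to\Gamma^G$ with source $f_\beta$ and target $f_\alpha$.
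\end{mydef}

The derivatives of the germs $\varphi_{\alpha\beta}$ define the \textbf{normal bundle} $\nu\to Y$, and the values of the germs $a_{\alpha\beta}$ define a topological principal $G$-bundle over $Y$. In case (B), the maps $f_\alpha$ glue to a map $Y\to X$, and $\nu$ is the pullback of $TX$. These underlying data define a map
\[ p\colon B\Gamma^G\to B:=B_0\times BG, \]
where in case (A) only the stable class of $\nu$ is retained.

A \textbf{lift} of a map $g\colon Y\to B$ is a map $Y\to B\Gamma^G$ together with a homotopy from its composition with $p$ to $g$. A $\Gamma^G$-structure on $Y$, with an identification of its underlying data with those classified by $g$, determines a homotopy class of lifts. This is compatible with pullbacks and with concordances, i.e.\ with structures on $Y\times[0,1]$, and all homotopy classes of lifts arise in this way \cite{Haefliger71}.

The following classical results are used below.

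\begin{thm}\label{classical}
\begin{enumerate}
\item \textup{(Gromov, Phillips \cite{Phillips67,Phillips70,Gromov86})} Let $M$ be an open manifold and $W$ a foliated manifold with normal bundle $\nu$. Differentiation is a weak equivalence from the space of maps $M\to W$ transverse to the foliation to the space of fibrewise surjective bundle maps $TM\to\nu$. This includes the foliation by points.
\item \textup{(Gromov \cite{Gromov86})} A map $j$ from a manifold $S$ to a complex manifold $Z$ is homotopic to a totally real immersion if there is an injective complex bundle map $TS\otimes\C\to j^*TZ$.
\item \textup{(Grauert \cite{Grauert58}, see also \cite{Forstneric17})} A compact totally real submanifold of a complex manifold has a Stein neighbourhood. Every continuous section of a holomorphic principal bundle over a Stein manifold is homotopic to a holomorphic section.
\item \textup{(Landweber \cite{Landweber74})} In case (A), the homotopy fibre of $B\Gamma\to BGL(n,\C)$ is $(n-1)$-connected.
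\end{enumerate}
\end{thm}

A $\Gamma^G$-structure on a $2n$-manifold $M$ is \textbf{regular} if the maps $f_\alpha$ are local diffeomorphisms. They are then the charts of a complex structure on $M$, and the germs $a_{\alpha\beta}$ define a holomorphic principal bundle. In case (B), the complex structure is induced by an immersion $M\to X$.

\begin{lemma}\label{lem_regular}
Let $M$ be an open $2n$-manifold with a $\Gamma^G$-structure and an isomorphism $\Phi\colon TM\to\nu$ of real vector bundles. Then there is a concordance to a regular structure, along which $\Phi$ is deformed to the isomorphism given by the differentials $df_\alpha$.
\end{lemma}
\begin{proof}
Haefliger's graph construction \cite{Haefliger71} gives a manifold $W$ with a $\Gamma^G$-structure whose local maps to $X$ are submersions, and a map $s\colon M\to W$ which pulls it back to the given structure. In particular $W$ is foliated, and $\Phi$ is an isomorphism from $TM$ to the pullback of the normal bundle. By Theorem \ref{classical} (1), there is a homotopy $(s_t,\Phi_t)$ of such pairs which ends at a transverse map and its differential. Pull back the structure of $W$ along $(s_t)$.
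\end{proof}

\begin{prop}\label{prop_reduction}
The conclusion of Theorem \ref{main} holds if the map $M\to BU\times BG$ classifying $(TM,J)$ and $P$ has a lift in case (A). The conclusion of Theorem \ref{main2} holds if the map $M\to X\times BG$ given by $f$ and $P$ has a lift in case (B).
\end{prop}
\begin{proof}
A lift gives a $\Gamma^G$-structure on $M$ whose principal bundle is isomorphic to $P$. In case (A), $\nu$ is stably isomorphic to $(TM,J)$. Since $BU(n)\to BU$ is $(2n+1)$-connected, there is a complex isomorphism $\Phi\colon(TM,J)\to\nu$. Apply Lemma \ref{lem_regular}. Pulling back the complex structure of the normal bundle by $\Phi_t$ gives a homotopy from $J$ to an integrable structure, for which $P$ is holomorphic.

In case (B), the underlying map $M\to X$ is homotopic to $f$. Transport $df$ along the homotopy to get $\Phi$, and apply Lemma \ref{lem_regular}. This gives an immersion $f_1$ for which $P$ is holomorphic, and $df_1$ is homotopic to $df$ through fibrewise isomorphisms. By Theorem \ref{classical} (1), $f_1$ is regularly homotopic to $f$.
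\end{proof}

\subsection{Local systems of spectra}

A reference for this subsection is \cite{MaSi06}. Let $\cM$ be a local system of spectra on $B$. For a space $Z$ over $B$, write $\HH^j(Z;\cM)$ for $\pi_{-j}$ of the spectrum of sections of the pullback of $\cM$ to $Z$. Relative groups are defined by the fibre of the restriction map. A homotopy between two maps $Z\to B$ identifies the corresponding groups, and it identifies the two pullbacks of any class on $B$.

The coefficient systems used below have finitely many non-zero homotopy groups, all in degrees at most $d$. A system with a single homotopy group $V$ in degree $t$ has $\HH^j(Z;\cM)=H^{j+t}(Z;V)$. Induction over the Postnikov tower hence shows that $\HH^j(Z;\cM)=0$ for $j<-d$, and it gives the following lemma.

\begin{lemma}\label{lem_range}
Let $Y\to Z$ be a map over $B$ with $H^i(Z,Y;\pi_t\cM)=0$ for all $t$ and all $i\leq k$. Then $\HH^j(Z,Y;\cM)=0$ for $j\leq k-d$. If $k\geq 2n$, then $\HH^1(Z;\cM)\to\HH^1(Y;\cM)$ is bijective.
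\end{lemma}

\begin{lemma}\label{lem_transfer}
Let $Y\to Z$ be a fibre bundle over a space $Z$ over $B$. Assume that its fibre is a closed manifold of Euler characteristic $\chi$, on which a compact Lie structure group acts smoothly. If $\chi$ acts invertibly on $\pi_*\cM$, then $\HH^j(Z;\cM)\to\HH^j(Y;\cM)$ is injective.
\end{lemma}
\begin{proof}
The Becker--Gottlieb transfer \cite{BeGo75,MaSi06} is a map from the constant sphere spectrum $\Sph$ over $Z$ to the fibrewise suspension spectrum of $Y$. Its composition with the projection to $\Sph$ has degree $\chi$ in each fibre. This composition hence induces an equivalence of $\cM$, and so an automorphism of $\HH^j(Z;\cM)$ which factors through $\HH^j(Y;\cM)$.
\end{proof}

A system is \textbf{rational} if its homotopy groups are $\Q$-vector spaces. It is then a system of $H\Q$-modules. In that case $\HH^*(Z;\cM)$ is a module over $H^*(Z;\Q)$, and principal circle bundles have Gysin sequences.

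\section{The obstruction class}\label{sec_obstruction}

This section shows that the lifting problems of Proposition \ref{prop_reduction} are governed by one class with rational coefficients. Sections \ref{sec_stable} and \ref{sec_flat} adapt \cite[Sections 2 and 3]{QiTa26} to the two cases (A) and (B).

\subsection{Connectivity of the fibre}

\begin{prop}\label{prop_connected}
In both cases, the homotopy fibre $F$ of $p$ is $(n-1)$-connected.
\end{prop}
\begin{proof}
Let $F_0$ be the homotopy fibre of $B\Gamma\to B_0$. It is contractible in case (B), and $(n-1)$-connected in case (A) by Theorem \ref{classical} (4). The inclusion $\varphi\mapsto(\varphi,1)$ induces a map $F_0\to F$. The space $B\Gamma^G$ is connected, and $p$ is surjective on fundamental groups because $BG$ is simply connected. Hence $F$ is connected. It suffices to show that every map $S^k\to F$ with $1\leq k\leq n-1$ factors through $F_0$ up to homotopy.

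Such a map is given by a $\Gamma^G$-structure on $S^k$, a null-homotopy of its map to $B_0$, and a continuous section $\tau$ of its principal bundle. The last two data can be carried along any concordance. The normal bundle is trivial, and $Z=S^k\times\R^{2n-k}$ is parallelisable. By Lemma \ref{lem_regular}, the structure may hence be assumed to be the restriction of a regular structure on $Z$. Then $Z$ is a complex manifold with topologically trivial complex tangent bundle, and it carries a holomorphic principal bundle with a continuous section $\tau$.

Since $TS^k\otimes\C$ embeds in the trivial bundle of rank $k+1\leq n$, the inclusion of $S^k$ in $Z$ is homotopic to a totally real immersion $j$. Extend $j$ to a local diffeomorphism on a neighbourhood of the zero section in its normal bundle, and pull back the complex structure, the bundle and $\tau$. The zero section is a compact totally real submanifold. By Theorem \ref{classical} (3), $\tau$ is homotopic near it to a holomorphic section. In the trivialisation given by this section, all germs $a_{\alpha\beta}$ are equal to $1$. The restriction to the zero section is therefore a sphere in $F_0$, and its image in $F$ is homotopic to the given sphere.
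\end{proof}

\subsection{The stable obstruction}\label{sec_stable}

For $b\in B$, let $F_b$ be the homotopy fibre of $p$ over $b$ and let $\cR_b$ be the fibre of the augmentation $\Sigma^\infty_+F_b\to\Sph$. This defines a local system $\cR$ on $B$ with a connecting map $\Sph\to\Sigma\cR$. Let $\cA=\tau_{\leq d}\cR$ be its Postnikov truncation, and let
\[ \delta\colon\Sph\to\Sigma\cR\to\Sigma\cA \]
be the composition. It has a class $[\delta]\in\HH^1(B;\cA)$. The homotopy groups of $\cA$ lie in degrees $n,\ldots,d$.

\begin{prop}\label{prop_delta}
A lift of $g\colon Y\to B$ determines a null-homotopy of $g^*\delta$, compatibly with pullbacks and with homotopies of lifts. Conversely, if $Y$ has the homotopy type of a CW complex of dimension at most $2n-1$ and $g^*[\delta]=0$, then $g$ has a lift.
\end{prop}
\begin{proof}
A point of $F_b$ splits the augmentation, and so it defines a point in the space $\mathcal N_b$ of null-homotopies of $\delta_b$. This gives a fibrewise map $F_b\to\mathcal N_b$ and proves the first statement. After the choice of a base point, this map is the composition
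\[ F_b\to\Omega^\infty\Sigma^\infty F_b\to\Omega^\infty\tau_{\leq d}\Sigma^\infty F_b. \]
The first arrow is $(2n-1)$-connected by Proposition \ref{prop_connected} and Freudenthal's theorem. So is the second, since $d+1=2n-1$. Over a complex of dimension at most $2n-1$, a section of $g^*\mathcal N$ therefore lifts up to homotopy to a section of the family $(F_{g(y)})_{y\in Y}$.
\end{proof}

\subsection{Comparison with flat structures}\label{sec_flat}

Let $\cL$ be the homotopy limit of the tower
\[ \cA\xleftarrow{\;2\;}\cA\xleftarrow{\;3\;}\cA\xleftarrow{\;4\;}\cdots, \]
and let $e\colon\cL\to\cA$ be the projection to the first term. In each fibre, $\cL$ is the spectrum of maps from the rational sphere to $\cA$. It is hence rational, with homotopy groups in degrees $n-1,\ldots,d$.

\begin{mydef}
A map $Y\to Z$ over $B$ is a \textbf{torsion equivalence} if $H^*(Z,Y;V)=0$ for every prime $\ell$ and every local system $V$ of $\F_\ell$-vector spaces on $B$.
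\end{mydef}

\begin{example}\label{ex_torsion}
Let $R$ be a torus with cocharacter lattice $\Lambda$. Since $R^\tor=(\Lambda\otimes\Q)/\Lambda$, the homotopy fibre of $BR^\tor\to BR$ is $K(\Lambda\otimes\Q,1)$. This space is acyclic modulo every prime. Any map over $B$ with this homotopy fibre is therefore a torsion equivalence.
\end{example}

\begin{lemma}\label{lem_e}
If $Y\to Z$ is a torsion equivalence, then $e\colon\HH^1(Z,Y;\cL)\to\HH^1(Z,Y;\cA)$ is bijective.
\end{lemma}
\begin{proof}
The cofibre of the multiplication by a prime $\ell$ on $\cA$ has finitely many non-zero homotopy groups. Each is an extension of two local systems of $\F_\ell$-vector spaces, so the relative cohomology of the cofibre vanishes. Hence every positive integer acts invertibly on the spectrum of relative sections of $\cA$. The spectrum of relative sections of $\cL$ is then the limit of a tower of equivalences.
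\end{proof}

Let $Y\to Z$ be a torsion equivalence and $s$ a lift of $Y\to B$. Then $\delta$ and its null-homotopy over $Y$ define a class in $\HH^1(Z,Y;\cA)$. Denote by
\[ o(Z,Y,s)\in\HH^1(Z;\cL) \]
the image in absolute cohomology of its preimage under $e$. By construction:
\begin{enumerate}
\item[(O1)] $e(o(Z,Y,s))$ is the pullback of $[\delta]$;
\item[(O2)] $o(Z,Y,s)$ restricts to zero on $Y$;
\item[(O3)] $o(Z,Y,s)$ is natural for maps of pairs over $B$ which respect the lifts.
\end{enumerate}
Applying (O3) to $(Z,Y)\to(Z,Z)$ and using (O2) gives:
\begin{enumerate}
\item[(O4)] $o(Z,Y,s)=0$ if $s$ is the restriction of a lift over $Z$.
\end{enumerate}

Set $\widehat K=U(n)\times K$ and $\widehat T=T_n\times T$ in case (A), and $\widehat K=K$ and $\widehat T=T$ in case (B). Let $N$ be the normaliser of $\widehat T$ in $\widehat K$. The group $N/\widehat T^\tor$ is an extension of the finite Weyl group by a $\Q$-vector space, and so it splits. The preimage of a splitting is a subgroup $N_0\subseteq N$ which surjects onto the Weyl group and meets $\widehat T$ in $\widehat T^\tor$. Give it the discrete topology, and set
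\[
(Z_N,Y_N)=\begin{cases}(BN,BN_0)&\text{in case (A),}\\ (X\times BN,X\times BN_0)&\text{in case (B).}\end{cases}
\]
This is a pair over $B$. It is a torsion equivalence, since it has the same homotopy fibre as $B\widehat T^\tor\to B\widehat T$.

The space $Y_N$ carries the \textbf{flat $\Gamma^G$-structure}, given by a locally constant cocycle of the universal $N_0$-bundle. Elements of $K$ are regarded as constant germs $a$. In case (A), $f_\alpha=0$ and elements of $U(n)$ are regarded as linear germs $\varphi$. In case (B), $f_\alpha$ is the projection to $X$. Let $s_0$ be the corresponding lift.

\begin{prop}\label{prop_omega}
There is a unique class $\omega\in\HH^1(B;\cL)$ whose pullback to $Z_N$ is $o(Z_N,Y_N,s_0)$. It satisfies $e(\omega)=[\delta]$. Consequently, a map $g\colon M\to B$ from an open $2n$-manifold has a lift if $g^*\omega=0$.
\end{prop}
\begin{proof}
Let $\widehat B=B\widehat K$ in case (A) and $\widehat B=X\times BK$ in case (B). The map $\widehat B\to B$ is $(2n+1)$-connected, so it is bijective on $\HH^1$ for both $\cA$ and $\cL$. The bundle $Z_N\to\widehat B$ has fibre $\widehat K/N$, which is rationally acyclic and has Euler characteristic $1$. This bundle is hence bijective on $\HH^1(-;\cL)$ by Lemma \ref{lem_range}, which defines $\omega$. It is injective on $\HH^1(-;\cA)$ by Lemma \ref{lem_transfer}, and so (O1) gives $e(\omega)=[\delta]$. The last statement follows from Proposition \ref{prop_delta}.
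\end{proof}

\section{Holomorphic bundles over Riemann domains}\label{sec_domains}

This section treats case (B), so that $B=X\times BG$. It proves that $\omega$ vanishes on two kinds of spaces over $B$, which correspond to the two hypotheses of Theorem \ref{main2}.

\subsection{Rationally trivial bundles}

The ring $H^*(BG;\Q)$ is polynomial. A set of free generators defines a rational equivalence from $BG$ to a product of spaces $K(\Q,2m_i)$. Let $\Theta\to BG$ be its homotopy fibre. The classifying map of a bundle with vanishing rational characteristic classes factors through $\Theta$ up to homotopy.

\begin{prop}\label{prop_torsion}
The pullback of $\omega$ to $X\times\Theta$ is zero.
\end{prop}
\begin{proof}
The space $\Theta$ is connected and nilpotent with torsion homotopy groups, so it is rationally acyclic. The local systems $\pi_t\cL$ are pulled back from $X$, because $BG$ is simply connected. By Lemma \ref{lem_range}, it suffices to show that $\omega$ vanishes on $X\times\{\mathrm{pt}\}$. This space maps to $Y_N$ over $B$, and so (O2) applies.
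\end{proof}

\subsection{Gauge transformations with rational exponents}

Let $\Delta\subset\C$ be the unit disc. Let $\Lambda$ be the cocharacter lattice of $T$, and set $V=\Lambda\otimes\Q$ and $D=T^\tor=V/\Lambda$. Write $[\xi]$ for the image of $\xi\in\Lambda\otimes\C$ in $T_\C=(\Lambda\otimes\C)/\Lambda$.

In this subsection, a \textbf{$\Delta$-structure} is a structure as in case (B), with $\Delta$ in place of $X$ and $T_\C$ in place of $G$. The space $\Delta\times BD$ has a flat $\Delta$-structure, whose rational Chern classes vanish. The next proposition enlarges this space so that all Chern classes appear on spheres, without changing its homology with finite coefficients. Let $W$ be a wedge of $r$ two-spheres.

\begin{prop}\label{prop_log}
There is a space $Y_1\supseteq\Delta\times BD$ with a $\Delta$-structure extending the flat one, such that its underlying map $l\colon Y_1\to\Delta\times BT$ has the following properties.
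\begin{enumerate}
\item $l$ is a homology equivalence modulo every prime.
\item There is a map $\sigma\colon W\to Y_1$ such that $l\circ\sigma$ is bijective on $H_2(-;\Z)$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\C_+$ be the upper half-plane. It covers $\Delta\setminus\{0\}$ by $w\mapsto z=e^{2\pi iw}$. The transformations
\begin{equation}\label{eq_gauge}
(w,g)\mapsto\bigl(w+k,\,[wv+u]\,g\bigr),\qquad k\in\Z,\quad v\in V,\quad u\in D,
\end{equation}
of $\C_+\times T_\C$ form a group $\cG=(V\times D)\rtimes\Z$, which is given the discrete topology. The function $z$ is $\cG$-invariant, and $[wv+u]$ is locally a holomorphic function of $z$. Hence the Borel construction $A=(\C_+)_{h\cG}\simeq B\cG$ carries a $\Delta$-structure.

Consider the subgroup $\Z\times D$ given by $v=0$, and set $A_0=(\C_+)_{h(\Z\times D)}$. The function $z$ and the projection to $D$ give a map $A_0\to\Delta\times BD$. The flat structure and the structure of $A$ have the same pullback to $A_0$. They therefore glue to a $\Delta$-structure on the double mapping cylinder $Y_1$ of
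\[ A\longleftarrow A_0\longrightarrow\Delta\times BD. \]
Choose the classifying map of its bundle so that $l$ is the standard map on $\Delta\times BD$.

Up to homotopy, $A_0\to A$ is a map of fibrations over $B\Z$, given on the fibres by $BD\to BV\times BD$. It is hence a homology equivalence modulo every prime. By excision, so is $\Delta\times BD\to Y_1$. Together with Example \ref{ex_torsion} this proves (1).

Now let $v\in\Lambda$. Then $[wv]=z^v$ is single-valued, and so the elements $(k,v,u)=(1,0,0)$ and $(0,v,0)$ of $\cG$ commute. They define a map of a two-torus to $A$. The bundle over this torus is the mapping torus of the gauge transformation $z^v$ over a circle around $0$, and so its Chern class evaluates to $\pm v\in\Lambda=H_2(BT;\Z)$. The circle corresponding to $(1,0,0)$ lies in $A_0$ and bounds a disc in $\Delta\times BD$. The torus is hence homologous in $Y_1$ to a sphere. Letting $v$ run through a basis of $\Lambda$ gives $\sigma$.
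\end{proof}

\begin{lemma}\label{lem_symmetric}
Let $L\to W$ be a principal $T$-bundle whose classifying map is bijective on $H_2(-;\Z)$. Let $W^n\to BT$ classify the product of the $n$ pullbacks of $L$. Then, for any map $BT\to B$, the map $\HH^1(BT;\cL)\to\HH^1(W^n;\cL)$ is injective.
\end{lemma}
\begin{proof}
Since $T$ is abelian, the product bundle is equivariant for the symmetric group $\mathfrak S_n$. The map hence factors as
\[ W^n\to(W^n)_{h\mathfrak S_n}\to BT. \]
The first arrow is a finite covering up to homotopy, so Lemma \ref{lem_transfer} applies to it.

The rational cohomology of the middle space is $H^*(W^n;\Q)^{\mathfrak S_n}$. Write $H^*(BT;\Q)=\Q[t_1,\ldots,t_r]$, with the $t_i$ dual to the spheres of $W$. For $k\leq n$, the invariants of degree $2k$ have a basis of orbit sums indexed by the monomials $t^\alpha$ with $|\alpha|=k$, and $t^\alpha$ pulls back to $\alpha!$ times its orbit sum. The second arrow is thus a rational cohomology isomorphism in degrees at most $2n+1$. Lemma \ref{lem_range} applies to it.
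\end{proof}

Identify $\Delta^n$ with a coordinate polydisc in $X$.

\begin{prop}\label{prop_polydisc}
The restriction of $\omega$ to $\Delta^n\times BG$ is zero.
\end{prop}
\begin{proof}
The space $Y=Y_1^n$ carries a $\Gamma^G$-structure. Its map to $\Delta^n\subseteq X$ is the product of the $n$ maps to $\Delta$. Its germs are the images in $G$ of the products $a_1(z_1)\cdots a_n(z_n)$ of the germs of the factors.

Let $Z=\Delta^n\times(BT)^n$, mapped to $B$ by means of the multiplication $T^n\to T$. The structure on $Y$ is a lift $s$ of the composition of $l^n\colon Y\to Z$ with $Z\to B$. Since $Z$ is simply connected, $l^n$ is a torsion equivalence by Proposition \ref{prop_log} (1) and the K\"unneth formula.

On $Y'=\Delta^n\times(BD)^n$, the lift $s$ is the pullback of the flat lift $s_0$. There are hence maps of torsion equivalences
\[ (Z,Y)\longleftarrow(Z,Y')\longrightarrow(Z_N,Y_N) \]
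which respect the lifts, and the left one is the identity on $Z$. By (O3), $o(Z,Y,s)$ is the pullback of $\omega$ to $Z$. By (O2), $\omega$ vanishes on $Y$.

Pulling back along $\sigma^n$ shows that $\omega$ vanishes on $W^n$. Since $\Delta^n$ is contractible, Lemma \ref{lem_symmetric} implies that $\omega$ vanishes on $\Delta^n\times BT$. Finally, $K/T$ has non-zero Euler characteristic, and so Lemma \ref{lem_transfer} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
One can assume that $X$ is connected. Let $g\colon M\to X\times BG$ be given by $f$ and $P$. Up to homotopy, $g$ factors through $X\times\Theta$ under hypothesis (1), and through $\Delta^n\times BG$ under hypothesis (2). Hence $g^*\omega=0$ by Propositions \ref{prop_torsion} and \ref{prop_polydisc}. Now apply Propositions \ref{prop_omega} and \ref{prop_reduction}.
\end{proof}

The following example shows that the two hypotheses cannot both be dropped.

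\begin{example}\label{ex_torus}
Let $X$ be a compact complex torus of dimension $n\geq 3$ with holomorphic volume form $\Omega$, and let $f$ be the inclusion of $M=X\setminus\{\mathrm{pt}\}$. Integral classes span $H^2(X;\C)$, and $d\bar z_1\wedge d\bar z_2\wedge\Omega$ is not exact. Hence there is a topological line bundle $L$ with $c_1(L)\cup[\Omega]\neq 0$. This product remains non-zero on $M$, since $n+2<2n$.

Let $f_1\colon M\to X$ be any immersion homotopic to $f$. If $L|_M$ were holomorphic for the induced complex structure, then $c_1(L|_M)$ would be represented by a form of type $(1,1)$. The product of such a form with the $(n,0)$-form $f_1^*\Omega$ is zero, which is a contradiction.
\end{example}

\section{Holomorphic bundles over open almost complex manifolds}\label{sec_ac}

This section treats case (A), so that $B=BU\times BG$, and proves that $\omega=0$. All groups $\HH^j$ have coefficients in $\cL$.

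Set $B'=BU\times BT$, so that
\[ H^*(B';\Q)=\Q[c_1,c_2,\ldots]\otimes\Q[t_1,\ldots,t_r]. \]
The space $B(T_k\times T)$ is mapped to $B'$, and hence to $B$, by the diagonal representation of $T_k$ on $\C^k$. Then $c_i$ pulls back to the elementary symmetric polynomial $e_i$ in the standard generators $x_1,\ldots,x_k$ of $H^2(BT_k;\Z)$. For $I\subseteq\{1,\ldots,k\}$, the corresponding coordinate subtorus of $T_k$ is written $T_I$.

\subsection{Restriction to subtori}

The two lemmas below are versions of \cite[Lemma 4.1 and Proposition 4.1]{QiTa26} with the additional factor $T$. In the second, the divisibility argument of \cite[Lemma 4.2]{QiTa26} is carried out directly on Gysin sequences.

\begin{lemma}\label{lem_free}
Let $R$ be a torus with a map $BR\to B'$. Assume that $H^*(BR;\Q)$ is a free module over $\Q[c_1,\ldots,c_k,t_1,\ldots,t_r]$, with a finite homogeneous basis $(u_\alpha)$ containing $1$. Then
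\[ \bigoplus_\alpha\HH^{j-\deg u_\alpha}(B')\to\HH^j(BR),\qquad(y_\alpha)\mapsto\sum_\alpha u_\alpha y_\alpha, \]
is bijective for $j\leq 2k-d$.
\end{lemma}
\begin{proof}
The formula defines a map of section spectra which is natural in the rational coefficient system. With coefficients in a $\Q$-vector space it is surjective in all degrees, and bijective in degrees at most $2k+1$. The cohomology of its cofibre then vanishes in degrees at most $2k$. By induction over the Postnikov tower of $\cL$, the cofibre for $\cL$ has no cohomology in degrees at most $2k-d$.
\end{proof}

\begin{lemma}\label{lem_detect}
Let $k\geq n$. If $y\in\HH^1(B(T_k\times T))$ vanishes on $B(T_I\times T)$ for all $I$ with $|I|=n$, then $y=0$.
\end{lemma}
\begin{proof}
Write $\HH^j_k=\HH^j(B(T_k\times T))$. A polynomial ring is free over its symmetric polynomials. By Lemma \ref{lem_free}, for $k\geq n$ and $j\leq 0$ every element of $\HH^j_{k-1}$ is a sum of products of polynomials with classes pulled back from $B'$. So the restriction $\HH^j_k\to\HH^j_{k-1}$, which deletes the $i$-th coordinate, is surjective. In the Gysin sequence
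\[ \HH^{j}_k\to\HH^{j}_{k-1}\to\HH^{j-1}_k\xrightarrow{\;x_i\;}\HH^{j+1}_k\to\HH^{j+1}_{k-1} \]
the second arrow is then zero. Thus
\begin{equation}\label{eq_cancel}
x_i\colon\HH^j_k\to\HH^{j+2}_k\ \text{ is injective for $k\geq n$ and $j\leq-1$.}
\end{equation}

The lemma is trivial for $k=n$. Let $k>n$. By induction, $y$ vanishes when any one coordinate is deleted. Suppose that $y=x_1\cdots x_i\,y_i$ with $0\leq i<k$ and $y_i\in\HH_k^{1-2i}$. Delete the coordinate $i+1$, and cancel the factors $x_1,\ldots,x_i$ by applying \eqref{eq_cancel} with $k-1$ in place of $k$. It follows that $y_i$ restricts to zero, and so $y_i=x_{i+1}y_{i+1}$ by the Gysin sequence. Starting from $y_0=y$, this gives $y=x_1\cdots x_k\,y_k$. But $y_k=0$, because $1-2k<-d$.
\end{proof}

\subsection{An equivariant bundle over a toric foliation}

Set $m=2n+r$, and identify $T$ with $T_r$. Choose integral linear forms $\lambda_1,\ldots,\lambda_n,\chi_1,\ldots,\chi_r$ on $\C^m$ such that
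\begin{enumerate}
\item[(a)] all $n\times n$ minors of $\lambda=(\lambda_1,\ldots,\lambda_n)$ are non-zero, and
\item[(b)] the origin is the only common zero of $e_1,\ldots,e_n,\lambda_1,\ldots,\lambda_n,\chi_1,\ldots,\chi_r$.
\end{enumerate}
The cone $\{e_1=\cdots=e_n=0\}$ has dimension $n+r$. Both conditions therefore define non-empty Zariski open sets, and they can be satisfied with integer coefficients.

Let $\h=\ker\lambda\subseteq\C^m$, which has dimension $n+r$. Let $H\subseteq T_m$ be the subtorus with complexified Lie algebra $\h$. Embed it in
\[ \TT:=T_m\times T \]
by $h\mapsto(h,\chi(h))$, where $\chi=(\chi_1,\ldots,\chi_r)$ is regarded as a homomorphism $T_m\to T$.

\begin{lemma}\label{lem_H}
The map $\HH^1(B)\to\HH^1(BH)$ is injective.
\end{lemma}
\begin{proof}
The map $\HH^1(B)\to\HH^1(B')$ is injective by Lemma \ref{lem_transfer}. By (b), the images of $c_1,\ldots,c_n,t_1,\ldots,t_r$ form a homogeneous system of parameters of the polynomial ring $H^*(BH;\Q)$. This ring is Cohen--Macaulay, and so it is finite and free over them. Apply Lemma \ref{lem_free} with $k=n$ and $j=1$.
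\end{proof}

Let $U\subset\C^m$ be the set of points with at most $n$ vanishing coordinates. Its complement is a finite union of linear subspaces of real codimension $2n+2$, so $U$ is $2n$-connected. By Lemma \ref{lem_range},
\begin{equation}\label{eq_U}
\HH^1(B\TT)\cong\HH^1(U_{h\TT})\qquad\text{and}\qquad\HH^1(BH)\cong\HH^1(U_{hH}).
\end{equation}
The complexification of $\TT$ acts holomorphically on the principal bundle $U\times G\to U$ by
\[ (t,\tau)\cdot(z,g)=(tz,\tau g). \]
Through the embedding of $H$, the additive group $\h$ acts on it as well.

If the vector field of $\xi\in\h$ vanishes at $z\in U$, then $\xi$ is supported on the vanishing coordinates of $z$. Hence $\xi=0$ by (a). The $\h$-orbits thus form a holomorphic foliation of $U$ of codimension $n$. Its normal bundle $\nu$ satisfies
\begin{equation}\label{eq_normal}
\nu\oplus(U\times\h)\cong U\times\C^m
\end{equation}
$\TT$-equivariantly, with the trivial action on $\h$.

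Let $\Sigma\subset U$ be a small holomorphic transversal, identified with an open subset of $\C^n$. Projection along the local $\h$-orbits gives a holomorphic $G$-equivariant map
\begin{equation}\label{eq_chart}
U'\times G\to\Sigma\times G,
\end{equation}
where $U'$ is a neighbourhood of $\Sigma$. An element of $\TT$ commutes with the $\h$-action. In any two of the charts \eqref{eq_chart}, it is therefore described by germs in $\Gamma^G$. These germs do not change when the element is multiplied by a sufficiently small element of $H$, since the charts are constant along the local $\h$-orbits.

Let now $R$ be one of the discrete groups $\TT^\tor$ and $H^\tor$, or the Lie group $H$. Composing local trivialisations of $U_{hR}\to BR$ with the charts \eqref{eq_chart} gives a cocycle with values in $\Gamma^G$. By the last remark, it is continuous for the sheaf topology. So $U_{hR}$ carries a $\Gamma^G$-structure. The structures for $\TT^\tor$ and for $H$ both pull back to the one for $H^\tor$. The principal bundle is associated with $R\to T\subseteq G$. By \eqref{eq_normal}, the structure hence defines a lift $s_R$ of
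\[ U_{hR}\to B\TT\to B. \]

By Example \ref{ex_torsion}, $U_{h\TT^\tor}\to U_{h\TT}$ is a torsion equivalence. Let $\eta\in\HH^1(B\TT)$ be the class corresponding under \eqref{eq_U} to $o(U_{h\TT},U_{h\TT^\tor},s_{\TT^\tor})$.

\begin{prop}\label{prop_eta}
The class $\eta$ vanishes on $BH$, and it is the pullback of $\omega$ to $B\TT$.
\end{prop}
\begin{proof}
By (O3), the pullback of $\eta$ to $U_{hH}$ is $o(U_{hH},U_{hH^\tor},s_{H^\tor})$. This class is zero by (O4), since $s_H$ extends $s_{H^\tor}$. With \eqref{eq_U}, this proves the first statement.

Let $|I|=n$. Let $z_I\in U$ have the coordinates $0$ on $I$ and $1$ elsewhere. It is fixed by $T_I\times T$, and so it defines a map of pairs
\[ \bigl(B(T_I\times T),\,B(T_I\times T)^\tor\bigr)\to\bigl(U_{h\TT},U_{h\TT^\tor}\bigr). \]
The tangent space of the $\h$-orbit at $z_I$ lies in the coordinate subspace complementary to $\C^I$. For dimension reasons it is equal to this subspace. A small polydisc $\Sigma$ around $z_I$ in $z_I+\C^I$ is hence a transversal. Identify $\C^I$ with $\C^n$ and $T_I$ with $T_n$. Then $T_I\times T$ acts on $\Sigma\times G$ by diagonal matrices and by constant elements of $G$. The pullback of the $\Gamma^G$-structure to $B(T_I\times T)^\tor$ is therefore the flat one.

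The isomorphism \eqref{eq_normal} at $z_I$ is equivariant for the whole torus $T_I\times T$. It thus gives a homotopy between the two maps $B(T_I\times T)\to B$ through $B\TT$ and through $Z_N$. Under this homotopy, the pullbacks of the lifts $s_{\TT^\tor}$ and $s_0$ correspond to each other. By (O3), $\eta$ and $\omega$ have the same pullback to $B(T_I\times T)$. This holds for every $I$ with $|I|=n$, and so Lemma \ref{lem_detect} proves the second statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{prop_eta}, the pullback of $\omega$ to $BH$ is zero. Hence $\omega=0$ by Lemma \ref{lem_H}. By Proposition \ref{prop_omega}, the map $M\to BU\times BG$ classifying $(TM,J)$ and $P$ has a lift. Now apply Proposition \ref{prop_reduction}.
\end{proof}

\begin{cor}\label{cor_K}
Let $(M,J)$ be an open almost complex manifold with the homotopy type of a finite CW complex. Then $J$ is homotopic to a complex structure for which every complex line bundle is holomorphic, and every complex vector bundle is stably isomorphic to a holomorphic one. If $(M,J)$ is a Riemann domain over $\C^n$, then this structure is obtained by a regular homotopy of the immersion $M\to\C^n$.
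\end{cor}
\begin{proof}
The groups $H^2(M;\Z)$ and $\widetilde K^0(M)$ are finitely generated, also as monoids. Choose finitely many line bundles and vector bundles representing monoid generators. Apply Theorem \ref{main}, or Theorem \ref{main2} (2), to the fibre product of their frame bundles. The claim follows by taking tensor products and direct sums.
\end{proof}

\end{document}
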